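\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\co}[1]{{#1}^{\mathrm{co}B}}
\newcommand{\cl}[1]{\overline{#1}}

\title[Frobenius functors and convolution inverses]{Frobenius functors,
convolution inverses and one-sided Hopf algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Saracco's theorem that the free Hopf module functor of a
bialgebra over a commutative ring is Frobenius exactly when the bialgebra has an
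anti-multiplicative and anti-comultiplicative right antipode. The proof rests on a
uniqueness property of anti-multiplicative right convolution inverses, which
makes the textbook argument for two-sided antipodes available in the one-sided
case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the Structure Theorem of Larson and Sweedler \cite{LS}, the free Hopf module
functor $-\otimes B$ of a Hopf algebra $B$ is an equivalence. Saracco
\cite[Theorem 2.7 and Lemma 1.3]{Sar} determined the bialgebras for which this
functor is merely \emph{Frobenius}, that is, has a left adjoint which is also a
right adjoint. They are the right Hopf algebras, in the sense of Green, Nichols
and Taft \cite{GNT}, that have an anti-multiplicative and anti-comultiplicative
right antipode. He also showed that the property can be tested on a single Hopf
module, built on $B\otimes B$. The purpose of this note is to give a simpler
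proof of the whole statement (Theorem \ref{thm:main}).

The delicate point is anti-comultiplicativity. For a Hopf algebra it is a
one-line matter: $\Delta\circ S$ and $b\mapsto S(b_2)\otimes S(b_1)$ are
convolution inverses of $\Delta$, so they agree \cite[Proposition 4.0.1]{Swe}.
One-sided inverses, however, are not unique, and there are one-sided Hopf algebras
in which no one-sided antipode is an anti-bialgebra map \cite{NT}. Our observation
is that the test on $B\otimes B$ restores just enough uniqueness: it forces every
algebra map out of $B$ to have at most one right convolution inverse \emph{among
anti-algebra maps} (Lemma \ref{lem:unique}). The textbook argument then applies.
The categorical part of the theorem is shortened by a second observation: up to a
scalar, there is only one natural transformation from the right adjoint of
$-\otimes B$ to its left adjoint (Lemma \ref{lem:scalar}).

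The theorem has been taken up in later work. Ardizzoni, Menini and Saracco
\cite[\S2]{AMS}, working over a field, put a coalgebra structure on the relevant
quotient of $B\otimes B$ and add a dual test, while referring to \cite{Sar} for
the original equivalences. Bottegoni, Ferri and Saracco \cite{BFS} extend the
theorem to braided monoidal categories, again starting from the lemma on adjoint
triples of \cite{Sar}. Here we keep the generality of \cite{Sar}, and we use no
result from these three papers.

Section \ref{sec:prelim} deals with the two adjoints of $-\otimes B$. Section
\ref{sec:main} contains the proof of the theorem, a comparison with the earlier
arguments (Remark \ref{rem:compare}) and two consequences.

\subsection*{Notations and conventions}

We fix a commutative ring $\K$ and a $\K$-bialgebra $B$, with comultiplication
$\Delta(b)=b_1\otimes b_2$ (summation understood) and counit $\varepsilon$, and we
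put $B^+=\ker\varepsilon$. No flatness or finiteness is assumed. A (right)
\emph{Hopf module} is a right $B$-module $M$ with a right coaction
$\delta(m)=m_0\otimes m_1$ such that $\delta(mb)=m_0b_1\otimes m_1b_2$. We write
$\M$ and $\M_B^B$ for the categories of $\K$-modules and of Hopf modules.

Algebra maps and anti-algebra maps are unital. Given linear maps $f,g$ from $B$ to
an algebra, $g$ is a \emph{right convolution inverse} of $f$ if
$f(b_1)g(b_2)=\varepsilon(b)1$ for all $b\in B$. A \emph{right antipode} is a
right convolution inverse $S$ of $\id_B$, and left antipodes are defined
symmetrically. A right antipode satisfies $S(1)=1$ and
$\varepsilon\circ S=\varepsilon$, as one sees from $b_1S(b_2)=\varepsilon(b)1$ by
taking $b=1$ and by applying $\varepsilon$, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The two adjoints}

For a Hopf module $M$ put
\[
\co{M}=\{m\in M\mid \delta(m)=m\otimes 1\},\qquad \cl{M}=M/MB^+,
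\]
and consider the map
\[
\sigma_M\colon \co{M}\to\cl{M},\qquad m\mapsto\cl{m},
\]
which is natural in $M$. Note that $\cl{mb}=\varepsilon(b)\cl{m}$ for $m\in M$ and
$b\in B$.

The \emph{free Hopf module functor} $-\otimes B\colon\M\to\M_B^B$ sends $V$ to
$V\otimes B$, with $B$ acting and coacting on the second factor. Its adjoints are
well known. The $B$-linear maps $V\otimes B\to M$ correspond to the linear maps
$f\colon V\to M$ via $v\otimes b\mapsto f(v)b$, and they are colinear exactly when
$f(V)\subseteq\co{M}$. The colinear maps $M\to V\otimes B$ correspond to the
linear maps $f\colon M\to V$ via $m\mapsto f(m_0)\otimes m_1$, and they are
$B$-linear exactly when $f(MB^+)=0$. Thus
\[
\cl{(-)}\ \dashv\ -\otimes B\ \dashv\ \co{(-)}.
\]

\subsection{The Frobenius property}

By uniqueness of adjoints, $-\otimes B$ is Frobenius if and only if there is some
natural isomorphism $\co{(-)}\cong\cl{(-)}$. A Yoneda argument shows that only
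$\sigma$ has to be tried.

\begin{lemma}\label{lem:scalar}
Every natural transformation $\tau\colon\co{(-)}\to\cl{(-)}$ equals $k\sigma$ for
some $k\in\K$. Hence $-\otimes B$ is Frobenius if and only if $\sigma$ is a
natural isomorphism.
\end{lemma}

\begin{proof}
Since $\cl{B}=\K\cl{1}$, we have $\tau_B(1)=k\cl{1}$ for some $k\in\K$. For
$m\in\co{M}$, the map $B\to M$, $b\mapsto mb$, is a morphism of Hopf modules, so
naturality gives $\tau_M(m)=k\cl{m}$. If $\tau_M$ is bijective, then
$\tau_M(m)=k\sigma_M(m)=\sigma_M(km)$ shows that $\sigma_M$ is both injective and
surjective.
\end{proof}

\section{One-sided antipodes and the Frobenius property}\label{sec:main}

The test object of \cite{Sar} is the Hopf module $\widehat{B}=B\otimes B$ with
\[
(a\otimes b)\cdot c=ac_1\otimes bc_2,\qquad
\delta(a\otimes b)=a\otimes b_1\otimes b_2 .
\]
Applying $\id\otimes\varepsilon\otimes\id$ to the equation $\delta(x)=x\otimes1$
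shows that $\co{\widehat{B}}=B\otimes 1$, which is isomorphic to $B$ via
$\id\otimes\varepsilon$. Moreover,
\[
I:=\widehat{B}B^+=(B\otimes B)\Delta(B^+)
\]
is a left ideal of the algebra $B\otimes B$. We write $\equiv$ for congruence
modulo $I$, so congruences may be multiplied on the left.

\begin{lemma}\label{lem:unique}
Let $S\colon B\to B$ satisfy $1\otimes b\equiv S(b)\otimes 1$ for all $b\in B$. If
an anti-algebra map $g\colon B\to A$ is a right convolution inverse of an algebra
map $f\colon B\to A$, then $g=f\circ S$.
\end{lemma}

\begin{proof}
The linear map $a\otimes b\mapsto f(a)g(b)$ sends $(a\otimes b)\Delta(c)$ to
\[
f(a)f(c_1)g(c_2)g(b)=\varepsilon(c)f(a)g(b),
\]
so it vanishes on $I$. It therefore takes the same value at $1\otimes b$ and at
$S(b)\otimes 1$.
\end{proof}

\begin{proposition}\label{prop:antipode}
If $\sigma_{\widehat{B}}$ is bijective, then $B$ has an anti-multiplicative and
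anti-comultiplicative right antipode.
\end{proposition}

\begin{proof}
The hypothesis says that each element of $B\otimes B$ is congruent to $x\otimes1$
for exactly one $x\in B$. Define a linear map $S\colon B\to B$ by
$1\otimes b\equiv S(b)\otimes 1$. Multiplying on the left by $a\otimes 1$ and by
$1\otimes a$, we get $a\otimes b\equiv aS(b)\otimes 1$ and
$1\otimes ab\equiv S(b)\otimes a$. Since also $\Delta(b-\varepsilon(b)1)\in I$, we
have
\begin{gather*}
b_1S(b_2)\otimes 1\equiv b_1\otimes b_2\equiv\varepsilon(b)1\otimes 1,\\
S(ab)\otimes 1\equiv 1\otimes ab\equiv S(b)\otimes a\equiv S(b)S(a)\otimes 1 .
\end{gather*}
By the uniqueness of $x$, the map $S$ is an anti-multiplicative right antipode.

It follows that $g(b):=S(b_2)\otimes S(b_1)$ defines an anti-algebra map
$B\to B\otimes B$, and that
\begin{equation}\label{eq:textbook}
\Delta(b_1)g(b_2)=b_1S(b_4)\otimes b_2S(b_3)=b_1S(b_2)\otimes 1
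=\varepsilon(b)1\otimes 1 .
\end{equation}
Lemma \ref{lem:unique} with $f=\Delta$ gives $g=\Delta\circ S$, which says that
$S$ is anti-comultiplicative.
\end{proof}

For the converse we use the classical projection onto the coinvariants
\cite[Theorem 4.1.1]{Swe}, as is done in \cite{Sar}.

\begin{proposition}\label{prop:projection}
If $S$ is an anti-multiplicative and anti-comultiplicative right antipode of $B$,
then every $\sigma_M$ is bijective, with inverse $\cl{m}\mapsto m_0S(m_1)$.
\end{proposition}

\begin{proof}
Put $E(m)=m_0S(m_1)$. For $m\in M$ and $b\in B$,
\begin{gather*}
E(mb)=m_0b_1S(b_2)S(m_1)=\varepsilon(b)E(m),\\
\delta(E(m))=m_0S(m_3)\otimes m_1S(m_2)=E(m)\otimes 1 .
\end{gather*}
So $E$ induces a map $\cl{M}\to\co{M}$. This map is inverse to $\sigma_M$, because
$E(m)=mS(1)=m$ for $m\in\co{M}$ and
$\cl{E(m)}=\varepsilon(S(m_1))\cl{m_0}=\cl{m}$ for all $m\in M$.
\end{proof}

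Putting the pieces together, we obtain Saracco's theorem.

\begin{theorem}\label{thm:main}
For a bialgebra $B$ over a commutative ring $\K$, these conditions are equivalent:
\begin{enumerate}
\item the functor $-\otimes B\colon\M\to\M_B^B$ is Frobenius;
\item $\sigma_M$ is bijective for every Hopf module $M$;
\item every Hopf module $M$ is the direct sum of its $\K$-submodules $\co{M}$ and
$MB^+$;
\item $\sigma_{\widehat{B}}$ is bijective;
\item $B$ has an anti-multiplicative and anti-comultiplicative right antipode $S$.
\end{enumerate}
When they hold, $\sigma_M^{-1}(\cl{m})=m_0S(m_1)$ for every Hopf module $M$ and
every $m\in M$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:scalar} gives $(1)\Leftrightarrow(2)$. The map $\sigma_M$ has
kernel $\co{M}\cap MB^+$ and cokernel $M/(\co{M}+MB^+)$, whence
$(2)\Leftrightarrow(3)$. The implication $(2)\Rightarrow(4)$ is trivial, and
$(4)\Rightarrow(5)$ is Proposition \ref{prop:antipode}. Proposition
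\ref{prop:projection} gives $(5)\Rightarrow(2)$ and the formula for
$\sigma_M^{-1}$.
\end{proof}

\begin{remark}\label{rem:compare}
The definition of $S$, and the use of left multiplication by $B\otimes B$ to prove
that $S$ is anti-multiplicative, come from \cite[Proposition 2.5]{Sar}. Computing
natural transformations on a distinguished object, as in Lemma \ref{lem:scalar},
is a standard technique (see for instance \cite{CMZ}). Three parts of the original
proof are no longer needed.
\begin{enumerate}
\item[(a)] \emph{The general results on adjoint triples}
\cite[Remark 1.1, Proposition 1.2, Lemma 1.3]{Sar}. Lemma \ref{lem:scalar} uses
one naturality square, and neither the triangular identities nor the full
faithfulness of $-\otimes B$.

\item[(b)] \emph{The intermediate characterization} \cite[Proposition 2.4]{Sar} by
the two identities $a_1S(ba_2)=\varepsilon(a)S(b)$ and
$S(b_2)_1\otimes b_1S(b_2)_2=S(b)\otimes 1$, together with the reconstruction of
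$\sigma^{-1}$ from one component by naturality.

\item[(c)] \emph{A coaction or comultiplication on $(B\otimes B)/I$.} In
\cite[Proposition 2.5]{Sar}, anti-comultiplicativity is proved by constructing a
map $\lambda\colon B\otimes B\to B\otimes\big((B\otimes B)/I\big)$, checking that
it descends to the quotient, and comparing the result with
$\sigma_{\widehat{B}}^{-1}$. The quotient coalgebra of
\cite[Proposition 2.2]{AMS} could be used instead, after a similar descent
computation. Once the quotient is identified with $B$, the map $\lambda$ is
$a\otimes b\mapsto\Delta(a)g(b)$, the product of an algebra map and an
anti-algebra map. This is why Lemma \ref{lem:unique} reduces the whole step to the
textbook identity \eqref{eq:textbook}.
\end{enumerate}
\end{remark}

Lemma \ref{lem:unique} also shows that $S$ is unique and is respected by bialgebra
maps. For the case in which $S'$ below is anti-comultiplicative too, see
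\cite[\S2]{AMS}.

\begin{corollary}
Let $B$ satisfy the conditions of Theorem \ref{thm:main}. If $f\colon B\to B'$ is
a bialgebra map and $S'$ is an anti-multiplicative right antipode of $B'$, then
$S'\circ f=f\circ S$. In particular, $S$ is the only anti-multiplicative right
antipode of $B$.
\end{corollary}

\begin{proof}
Take $S$ as in the proof of Proposition \ref{prop:antipode} and apply Lemma
\ref{lem:unique} to $g=S'\circ f$. The last assertion is the case $f=\id_B$.
\end{proof}

We close with the left-handed and two-sided versions (compare
\cite[Theorems 2.12 and 2.13]{Sar}).

\begin{corollary}
The free left Hopf module functor $B\otimes-$ is Frobenius if and only if $B$ has
an anti-multiplicative and anti-comultiplicative left antipode. Both $-\otimes B$
and $B\otimes-$ are Frobenius if and only if $B$ is a Hopf algebra.
\end{corollary}

\begin{proof}
Left Hopf modules and left antipodes for $B$ are right Hopf modules and right
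antipodes for $B^{\mathrm{op},\mathrm{cop}}$, so the first claim is Theorem
\ref{thm:main} for that bialgebra. The second follows because a left and a right
convolution inverse of $\id_B$ must coincide, and because the antipode of a Hopf
algebra is anti-multiplicative and anti-comultiplicative.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMS} A.~Ardizzoni, C.~Menini, P.~Saracco, \emph{On the Hopf envelope of
finite-dimensional bialgebras}, arXiv:2504.05821.

\bibitem{BFS} L.~Bottegoni, D.~Ferri, P.~Saracco, \emph{Frobenius functors and
one-sided Hopf algebras in braided monoidal categories}, arXiv:2609.13028.

\bibitem{CMZ} S.~Caenepeel, G.~Militaru, S.~Zhu, \emph{Frobenius and Separable
Functors for Generalized Module Categories and Nonlinear Equations}, Lecture Notes
in Math.\ 1787, Springer, Berlin, 2002.

\bibitem{GNT} J.~A.~Green, W.~D.~Nichols, E.~J.~Taft, \emph{Left Hopf algebras},
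J.~Algebra \textbf{65} (1980), 399--411.

\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler, \emph{An associative orthogonal
bilinear form for Hopf algebras}, Amer.\ J.\ Math.\ \textbf{91} (1969), 75--94.

\bibitem{NT} W.~D.~Nichols, E.~J.~Taft, \emph{The left antipodes of a left Hopf
algebra}, Contemp.\ Math.\ \textbf{13} (1982), 363--368.

\bibitem{Sar} P.~Saracco, \emph{Hopf modules, Frobenius functors and (one-sided)
Hopf algebras}, J.~Pure Appl.\ Algebra \textbf{225} (2021), 106537;
arXiv:1904.13065. We follow the numbering of the accepted manuscript; in
\cite{AMS} its Theorem 2.7 is cited as Theorem 3.7.

\bibitem{Swe} M.~E.~Sweedler, \emph{Hopf Algebras}, W.~A.~Benjamin, New York,
1969.

\end{thebibliography}

\end{document}
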